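\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{caption}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\orp}{\textsf{ORP}}
\newcommand{\setcov}{\textsf{Set Cover}}
\newcommand{\gst}{\textsf{Group Steiner Tree}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\len}{{\rm len}}

\begin{document}
\title{A Simple Proof That Observation Routes Are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observation route for a family of disjoint obstacles in the plane is a closed curve
that avoids their interiors and sees at least one point of each of them.
Dumitrescu and T\'oth (2023) proved that, unless $\cP=\NP$, the length of a shortest such route
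for $n$ convex bodies cannot be approximated within a factor of $c\log n$, for some constant $c>0$.
This note contains two results, each valid for limited as well as unlimited vision.

\smallskip
(I) We give a simpler proof of their theorem. All obstacles in the reduction are axis-parallel
rectangles with explicit integer coordinates, and the analysis of the sight lines comes down to the
formula for the midpoint of a segment.

\smallskip
(II) Changing only the horizontal extents of some of the rectangles raises the factor to
$\log^{2-\eps} n$, provided that $\NP$ has no quasi-polynomial Las Vegas algorithms.
\end{abstract}

\section{Introduction} \label{sec:intro}

A robot that only has to detect the obstacles around it needs no more than a glimpse of each one.
Since the obstacles block both its motion and its view, choosing where to take these glimpses
can still be difficult. Dumitrescu and T\'oth~\cite{DT23} formalized this task as the
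Observation Route Problem:

\begin{quote}
\orp: For a family $\F$ of $n$ pairwise disjoint compact sets in the plane, compute a closed curve
of minimum length that avoids their interiors and from which every member of $\F$ is seen.
\end{quote}

Their leading result~\cite[Theorem~4]{DT23} is a logarithmic lower bound on the approximability
of \orp\ for convex bodies. Here we reprove it by a more elementary construction.

\paragraph{Related work.}
The proof in~\cite{DT23} is a reduction from \setcov. It draws one line for each incidence between
a set and an element, widens the lines into corridors, and takes the faces of the arrangement as obstacles.
A short base tour has to see all these faces, but none of the squares that represent the elements.
For this reason each corridor is the union of a slab and a wedge of different widths.
The analysis estimates how far a square can be seen along a slab, locates the crossings of the corridors,
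and accounts for a final linear distortion. The same paper gives an $O(\log n)$-approximation
for fat convex polygons under limited vision.

Logarithmic lower bounds were known earlier for several visibility problems in polygons with holes.
Eidenbenz, Stamm, and Widmayer~\cite{ESW01} treated stationary guards; the idea of encoding a set system
by the openings in a barrier appears in their work. Mitchell~\cite{Mi13} treated watchman routes,
and Nilsson and \.Zyli\'nski~\cite{NZ20} treated tours that see prescribed points.
The construction closest to ours is that of Nilsson and Schmidt~\cite{NS22}, for a watchman in a simple polygon
who can see through a bounded number of walls. It has a hidden point that anchors the tour,
one spike per set, a barrier with one gap per incidence, and element points that are too costly to walk to.

We borrow this layout, and show that it can be realized in the open plane by disjoint opaque rectangles,
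all of which must themselves be observed. From~\cite{DT23} we keep the idea that choosing a set costs one long
horizontal detour. Our anchor is a five-piece variant of the $25$-square cluster in their $\NP$-hardness proof.
No geometric result from any of these papers is used below.

\paragraph{Definitions and notations.}
A segment is \emph{free} if it avoids the interiors of all members of $\F$.
A point $p$ \emph{sees} $C\in\F$ if some free segment joins $p$ to the boundary $\partial C$.
Under \emph{limited vision}, the route and its sight lines are confined to a given bounding box of $\F$;
under \emph{unlimited vision} there is no such constraint.
We write $\opt(\F)$ for the optimal length in either variant, $\len(\gamma)$ for the length of a curve $\gamma$,
and $x(p),y(p)$ for the coordinates of a point $p$.
To approximate a minimum $k$ \emph{within a factor of} $\rho$ means to compute a number in $[k,\rho k]$.

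\subsection{Our results}

In Section~\ref{sec:inapprox} we prove the theorem of Dumitrescu and T\'oth, in a slightly stronger form.

\begin{theorem} \label{thm:main}
There is an absolute constant $c>0$ such that, unless $\cP=\NP$, no polynomial-time algorithm
approximates $\opt(\F)$ within a factor of $c\log n$ for families $\F$ of $n$ disjoint convex bodies in the plane.
This is true under limited and under unlimited vision, and even for axis-parallel rectangles
with polynomially bounded integer coordinates.
\end{theorem}

The simplification comes from letting the sight lines cross in empty space.
They are selected by a single thin screen, so no arrangement has to be built or analyzed.
Moreover, all pieces of the screen can be seen from one point, so observing them costs nothing.

Section~\ref{sec:trees}, which is not needed for Theorem~\ref{thm:main}, derives a larger factor from a
stronger hypothesis. Under this hypothesis, the $O(\log n)$ ratio for fat polygons does not extend to all convex polygons.
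This bears on the second open problem in~\cite{DT23}.

\begin{theorem} \label{thm:trees}
Let $0<\eps<1$. Unless $\NP$ has quasi-polynomial Las Vegas algorithms, no polynomial-time algorithm
computes, for every family $\F$ of $n$ disjoint axis-parallel rectangles, a polygonal observation route of length at most
$\opt(\F)\cdot\log^{2-\eps} n$. This is true under limited and under unlimited vision.
\end{theorem}

\section{Preliminaries} \label{sec:prelim}

An instance of \setcov\ consists of sets $S_1,\ldots,S_m$ whose union is $U=\{1,\ldots,u\}$.
A \emph{cover} is an index set $I$ with $\bigcup_{i\in I}S_i=U$.
As in~\cite{DT23}, the starting point is the hardness of this problem, for which see
Dinur and Steurer~\cite[Corollary~1.5]{DS14}. The following weak form suffices.

\begin{theorem} \label{thm:setcover} {\rm \cite{DS14}}
For some constant $\kappa>0$, it is $\NP$-hard to approximate the minimum size of a cover
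within a factor of $\kappa\log(m+u)$.
\end{theorem}

We force the route to pass near the origin by a \emph{cage} of five rectangles.
It consists of the square $Q_0=[-1,1]^2$, the vertical walls $V=[2,3]\times[-4,4]$ and $-V$,
and the horizontal walls $H=[-8,8]\times[5,6]$ and $-H$.

\begin{lemma} \label{lem:cage}
If $\F$ contains the cage, then every point that sees $Q_0$ lies in $[-7,7]^2$.
\end{lemma}
\begin{proof}
Consider a ray that starts in $Q_0$. If its slope has absolute value less than $1$, it reaches one of the lines $x=\pm2$
after a horizontal displacement of at most $3$, hence with $|y|<4$. There it enters the interior of a vertical wall.
Otherwise it reaches one of the lines $y=\pm5$ after a vertical displacement of at most $6$, hence with $|x|\leq7$.
There it enters the interior of a horizontal wall. In both cases the point of entry lies in $[-7,7]^2$.
\end{proof}

\section{Inapproximability results} \label{sec:inapprox}

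In this section we prove Theorem~\ref{thm:main}. Given an instance of \setcov, let
\[ M=100(m+u), \qquad D=M^7, \qquad Z=(-M^2,M^2)^2. \]
The open square $Z$ is not an obstacle; it will turn out to contain every short route.
We build $\F$ in three stages; see Fig.~\ref{fig:construction}.

\smallskip
\noindent\textbf{Stage~1.} Place the cage.

\smallskip
\noindent\textbf{Stage~2.} Above the cage, stack short \emph{bars} $A_i$, one for each set, between long bars $B_i$:
\begin{align*}
A_i&=[0,M]\times[20i-6,\,20i+6] && (1\leq i\leq m),\\
B_i&=[0,M^2]\times[20i+9,\,20i+11] && (0\leq i\leq m).
\end{align*}

\noindent\textbf{Stage~3.} For each $j\in U$, place the \emph{target}
\[ Q_j=[2D,2D+2]\times[2jM^3-1,\,2jM^3+1]. \]
The midpoint of $(0,20i)$ and $(2D,2jM^3)$ is $(D,h_{ij})$, where $h_{ij}=jM^3+10i$.
Take the \emph{screen} $[D,D+1]\times[0,M^4]$ and, for every pair $(i,j)$ with $j\in S_i$,
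remove from it the \emph{slit} $|y-h_{ij}|<1$. Add the remaining pieces of the screen to $\F$.

\smallskip
The numbers $h_{ij}$ are distinct multiples of $10$ in $(0,M^4)$. Thus $\F$ consists of pairwise disjoint
axis-parallel rectangles with polynomially bounded integer coordinates. It can be written down in polynomial time, and its size is
\begin{equation} \label{eq:size}
n\leq 5+(2m+1)+u+(mu+1)\leq (m+u)^4.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,ob/.style={draw,fill=gray!35}]
\begin{scope}[shift={(0,-0.4)},scale=0.07]
\path[ob] (-1,-1) rectangle (1,1);
\path[ob] (2,-4) rectangle (3,4);   \path[ob] (-3,-4) rectangle (-2,4);
\path[ob] (-8,5) rectangle (8,6);   \path[ob] (-8,-6) rectangle (8,-5);
\draw[red,thick] (-8,5) rectangle (8,6);
\end{scope}
\node[right] at (0.6,-0.4) {\small cage};
\foreach \i in {1,2,3} {
  \path[ob] (0,\i-0.27) rectangle (0.55,\i+0.27);
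  \node[left] at (0,\i) {\small $A_{\i}$};}
\foreach \i in {0,1,2,3} {
  \path[ob] (0,\i+0.45) rectangle (1.9,\i+0.55);
  \node[left] at (0,\i+0.5) {\small $B_{\i}$};}
\foreach \a/\b in {-0.4/0.72,0.88/1.22,1.38/2.92,3.08/3.42,3.58/4.4}
  \path[ob] (6,\a) rectangle (6.1,\b);
\node[below] at (6.05,-0.4) {\small screen};
\path[ob] (12,0.52) rectangle (12.16,0.68); \node[right] at (12.2,0.6) {\small $Q_1$};
\path[ob] (12,3.92) rectangle (12.16,4.08); \node[right] at (12.2,4) {\small $Q_2$};
\draw[blue,dashed] (0.55,0.982)--(12,0.6) (0.55,1.936)--(12,0.6)
                   (0.55,2.092)--(12,4)   (0.55,3.046)--(12,4);
\draw[red,thick] (0,0.02)--(0,3.5) (0,1.73)--(0.55,1.73)--(0.55,2.27)--(0,2.27);
\end{tikzpicture}
\caption{The family for $S_1=\{1\}$, $S_2=\{1,2\}$, $S_3=\{2\}$, with distances distorted.
The route for the cover $I=\{2\}$ is drawn in red.}
\label{fig:construction}
\end{figure}

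We first determine from where in $Z$ the targets can be seen.

\begin{lemma} \label{lem:sight}
{\rm (i)} If $p\in Z$ sees a target $Q_j$, then there is an index $i$ with $j\in S_i$ such that
$|y(p)-20i|<5$ and $p$ lies on or to the right of the right side of $A_i$.

{\rm (ii)} For every $i$, each piece of the screen and each target $Q_j$ with $j\in S_i$
is seen from some point on the right side of $A_i$.
\end{lemma}
\begin{proof}
A line that joins a point of $Z$ to the screen or to a target has slope at most
$2M^4/(D/2)<M^{-2}$ in absolute value. Viewed as an affine function $\ell$, it therefore satisfies
\begin{align}
&|\ell(x)-\ell(x')|<1 \quad\text{whenever } |x-x'|\leq M^2, \label{eq:flat}\\
&\ell(0)+\ell(2D)=2\,\ell(D). \label{eq:mid}
\end{align}

(i) Let $\ell$ be the line of a free segment from $p$ to $Q_j$.
By~\eqref{eq:flat}, we have $|\ell(0)|<M^2+1$ and $|\ell(2D)-2jM^3|<2$.
Then~\eqref{eq:mid} gives $|\ell(D)-jM^3|<M^2$.
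In particular $0<\ell(D)<M^4$, so the segment has to pass through a slit:
$|\ell(D)-h_{ij'}|\leq1$ for some $i$ and some $j'\in S_i$.
It follows that $|j-j'|\,M^3<M^2+10m+1<M^3$, that is, $j'=j$. Using~\eqref{eq:mid} once more,
\[ |\ell(0)-20i|=\bigl|\,2(\ell(D)-h_{ij})-(\ell(2D)-2jM^3)\,\bigr|<4. \]
By~\eqref{eq:flat}, $|\ell(x)-20i|<5$ for all $|x|\leq M^2$. This gives the bound on $y(p)$.
It also shows that $\ell$ runs through the interior of $A_i$ all the way to its right side.
As the segment is free, $p$ cannot lie to the left of that side.

(ii) For a piece of the screen, join the midpoint of the right side of $A_i$ to any point on the left side of the piece.
For $Q_j$ with $j\in S_i$, follow the line through $(0,20i)$, $(D,h_{ij})$, and $(2D,2jM^3)$ from the right side of $A_i$
to the left side of $Q_j$. By~\eqref{eq:flat}, both segments satisfy $|y-20i|<1$ as long as $x\leq M^2$,
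so they miss the cage and the other bars. Also by~\eqref{eq:flat}, the second one stays in the slit for $D\leq x\leq D+1$.
Hence both are free.
\end{proof}

\begin{lemma} \label{lem:length}
Let $k$ be the minimum size of a cover. Under limited and under unlimited vision,
\[ 2kM\leq\opt(\F)\leq(2k+1)M. \]
\end{lemma}
\begin{proof}
\emph{Upper bound.} Let $I$ be a cover of size $k\geq1$. Start at $(0,6)$ and walk once around $\partial H$.
Then go up the $y$-axis to $(0,20m+10)$, replacing the left side of $A_i$ by its other three sides for each $i\in I$.
Finally return down the $y$-axis. The length of this route is
\[ 34+2(20m+4)+2kM\leq(2k+1)M. \]
The route touches $H$ and all the bars. It sees $Q_0$ and $\pm V$ from $(0,5)$, and $-H$ from $(8,5)$.
By Lemma~\ref{lem:sight}(ii), it sees all pieces of the screen and all targets.
It lies in the convex hull of the obstacles, hence in every bounding box, so it is feasible in both variants.

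\smallskip
\emph{Lower bound.} Let $\gamma$ be any observation route. By Lemma~\ref{lem:cage}, it contains a point $o\in[-7,7]^2$.
If $\gamma$ leaves $Z$, then $\len(\gamma)\geq2(M^2-7)\geq2mM\geq2kM$. So assume that $\gamma\subset Z$, and consider the open \emph{lanes}
\[ L_i=(0,M^2)\times(20i-10,\,20i+10) \qquad (1\leq i\leq m). \]
They are pairwise disjoint and do not contain $o$.
Let $I$ be the set of indices $i$ for which $\gamma$ has a point in $L_i$ with $x\geq M$.
By Lemma~\ref{lem:sight}(i), $I$ is a cover.

Apart from their endpoints, the bottom and top sides of $L_i$ lie in the interiors of $B_{i-1}$ and $B_i$.
The right side of $L_i$ lies outside $Z$. Thus $\gamma$ can enter and leave $L_i$ only at $x=0$.
For $i\in I$, the part of $\gamma$ in $L_i$ therefore has length at least $2M$.
Summing over $I$ yields $\len(\gamma)\geq2|I|M\geq2kM$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
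Put $c=\kappa/6$. Suppose that a polynomial-time algorithm returns a number $z$ with
$\opt(\F)\leq z\leq c\log n\cdot\opt(\F)$. Apply it to the family constructed above.
By Lemma~\ref{lem:length} and~\eqref{eq:size},
\[ k\leq\frac{z}{2M}\leq\Bigl(k+\frac12\Bigr)\,c\log n\leq\frac{3k}{2}\cdot4c\log(m+u)=k\cdot\kappa\log(m+u). \]
Theorem~\ref{thm:setcover} now implies $\cP=\NP$.
\qed

\section{A polylogarithmic lower bound} \label{sec:trees}

In this section we prove Theorem~\ref{thm:trees}. The lanes above behave like the edges of a star.
By letting the bars begin at different $x$-coordinates, we can imitate any tree.

An instance of \gst\ on trees consists of a rooted tree $T$ with nonnegative integer edge weights $w$,
and nonempty vertex sets $G_1,\ldots,G_u$ called \emph{groups}. One seeks a lightest subtree that contains the root and meets every group.
(The unrooted version reduces to this one by trying all roots.)
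We use the following result of Halperin and Krauthgamer.

\begin{theorem} \label{thm:HK} {\rm \cite{HK03}}
For every fixed $\eps>0$, \gst\ on trees has no polynomial-time $(\log^{2-\eps}N)$-approximation algorithm,
where $N$ is the input size, unless $\NP$ has quasi-polynomial Las Vegas algorithms.
\end{theorem}

\paragraph{Proof of Theorem~\ref{thm:trees}.}
By attaching edges of weight $0$, we may assume that the groups consist of leaves.
We may also assume that the optimal weight $k$ is at least $1$, since the case $k=0$ is easy to solve.
Let $v_1,\ldots,v_m$ be the leaves in depth-first order, and let $S_i=\{j: v_i\in G_j\}$.
For an index set $I$, let $T_I$ be the union of the paths from the root to $v_i$, $i\in I$.
Then $k$ is the minimum of $w(T_I)$ over all covers $I$.

Set $M=100(m+u+w(T))$. Let $d(v)$ be $M$ times the weighted distance from the root to $v$,
and let $v\wedge v'$ denote the lowest common ancestor of $v$ and $v'$.
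Build $\F$ as in Section~\ref{sec:inapprox}, with two changes.
The $x$-range of $A_i$ becomes $[d(v_i),d(v_i)+1]$ for $1\leq i\leq m$, and
the $x$-range of $B_i$ becomes $[d(v_i\wedge v_{i+1}),M^2]$ for $1\leq i<m$.
Lemma~\ref{lem:sight} remains valid: of the $x$-ranges of the bars,
its proof uses only that they lie in $[0,M^2]$ and that $A_i\subset Z$.

\smallskip
\emph{From a subtree to a route.} Let $I$ be a cover with $w(T_I)=k$.
We modify the upward part of the route in Lemma~\ref{lem:length}.
It still climbs the right sides of the bars $A_i$, $i\in I$, in increasing order,
and the first and last of these are joined horizontally to the $y$-axis.
Between consecutive indices $i<i'$ in $I$, it goes left to the line $x=d(v_i\wedge v_{i'})$, up along this line, and then right.
No bar between $A_i$ and $A_{i'}$ extends to the left of this line, because $v_i,\ldots,v_{i'}$ all descend from $v_i\wedge v_{i'}$.

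Every bar is seen horizontally from the $y$-axis on the way down, and the other obstacles are seen as before.
The route again lies in the convex hull of the obstacles.
The horizontal moves of its upward part imitate a depth-first traversal of $T_I$, and have total length $2kM+2|I|$. Hence
\[ \opt(\F)\leq 34+2(20m+4)+2kM+2m\leq(2k+1)M. \]

\emph{From a route to a subtree.} Given a polygonal observation route $\gamma$, we find in polynomial time a cover $I$
with $\len(\gamma)\geq2M\,w(T_I)$. As before, $\gamma$ contains a point $o\in[-7,7]^2$.
If $\gamma$ leaves $Z$, then $\len(\gamma)\geq2(M^2-7)\geq2M\,w(T)$, and we take $I=\{1,\ldots,m\}$.
Otherwise, let $I$ be the set of indices $i$ for which $\gamma$ has a point in $L_i$ with $x>d(v_i)$.
This is a cover by Lemma~\ref{lem:sight}(i).

Consider an edge $ab$ of $T_I$ of positive weight, where $a$ is the parent of $b$.
Let $v_s,\ldots,v_t$ be the leaves in the subtree of $T$ rooted at $b$, and let $Y_b=(20s-10,20t+10)$.
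The open rectangle $(d(a),M^2)\times Y_b$ contains a point of $\gamma$ with $x>d(b)$, but it does not contain $o$.
Since $B_{s-1}$ and $B_t$ begin at $x\leq d(a)$, the route can enter and leave this rectangle only through its left side.
So the part of $\gamma$ in
\[ R_{ab}=(d(a),d(b))\times Y_b \]
has length at least $2(d(b)-d(a))=2M\,w(ab)$.
The rectangles $R_{ab}$ are pairwise disjoint: two edges on a common path from the root give disjoint $x$-ranges,
and any other two edges give disjoint $y$-ranges. Summing over the edges yields $\len(\gamma)\geq2M\,w(T_I)$.

\smallskip
A route of length at most $\rho\cdot\opt(\F)$ thus yields a feasible subtree of weight at most
$\rho(k+\frac12)\leq\frac32\rho k$. By~\eqref{eq:size}, $\log n=O(\log N)$, and so
$\frac32\log^{2-\eps}n\leq\log^{2-\eps/2}N$ for large $N$. Smaller instances can be solved by exhaustive search.
Theorem~\ref{thm:HK}, applied with $\eps/2$, completes the proof.
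\qed

\section{Concluding remarks} \label{sec:conclusion}

The construction leaves two natural questions unanswered.

\begin{enumerate} \itemsep 1pt
\item The long bars are far from fat. Does Theorem~\ref{thm:main} hold for fat convex polygons?
If so, the approximation ratio obtained in~\cite{DT23} is asymptotically optimal.

\item An external watchman must see the far sides of the targets, so our reductions do not apply to that problem.
Can they be adapted to prove its $\mathsf{APX}$-hardness for convex polygons, a question raised in~\cite{DT23}?
\end{enumerate}

\end{document}
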